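# Resolution Limit of Soft X-ray Tests for Metallic Buried Layers, with Application to Fe/Si Multilayers

Claude

*Autonomous unpublished manuscript*

## Abstract

The crossing of soft x-ray emission and absorption spectra has been taken as proof that the spacer in antiferromagnetically coupled Fe/Si multilayers is a metal. Here the crossing is replaced by an upper confidence bound on the gap that needs no model of the density of states. The bound is proved to be asymptotically optimal, including its constant. For step-like Fermi edges the smallest gap that can be excluded is $j_0^2/\mathcal C$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$ and $\mathcal C$ is the Shannon capacity of the measurement per unit energy. Below this limit there are insulators whose photon counts are statistically indistinguishable from those of the metal. The result covers every Voigt line shape and extends to all integrable power-law edges. For illustrative Si L-edge parameters, explicit finite-count estimates show that the gap of $\beta$-FeSi$_2$ can be excluded, while a gap the size of that in FeSi cannot.

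## I. Introduction

The magnetic coupling in a multilayer is carried by spacers only a few atomic planes thick, and its interpretation depends on whether those spacers are metals. Soft x-ray fluorescence (SXF) and near-edge x-ray absorption (NEXAFS) reach such buried layers and probe their occupied and empty states. In a metal the two spectra share a threshold. In an insulator the thresholds are separated.

Fe/Si is the standard example. Its spacer was proposed to be either a metallic silicide [1] or a narrow-gap insulator [2]. Carlisle *et al.* [3] observed that the Si L emission and absorption curves of a coupled multilayer cross, whereas crystalline Si shows a gap. They concluded that the spacer is unambiguously metallic. Later experiments found exponentially decaying coupling across an ordered silicide [4] and very strong coupling across Si-rich spacers [5]. A later SXF study argued for an insulating central layer [6].

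Broadened spectra overlap to some extent whatever the gap, so the information in a crossing is necessarily quantitative. This paper determines how small a gap the two spectra can exclude, and constructs an analysis that attains the limit. It contains no new measurements.

The closest mathematical work concerns the endpoint of a distribution observed through additive noise. For $n$ samples with Gaussian noise, Goldenshluger and Tsybakov [7] and Brunel, Klusowski and Yang [8] obtain errors of order $(\ln n)^{-1/2}$, up to a factor $\ln\ln n$. The lower bound in Ref. [8], proved for convex supports, does not match this rate. Positivity and convex duality have been used to bound spectral integrals from given data [9], including Lorentzian- and Gaussian-smeared data [10]. The elementary certificate used below is of that kind. A connection between super-resolution and Shannon capacity was proposed by Kosarev [11]. What is new here is the exact law for a spectral threshold, with matching constructions on both sides.

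The measurement is modelled as follows, with energies in eV. The two spectra are independent Poisson processes on the energy axis, each with an intensity $NI(E)$, where

$$I=K*\mu+I_0\le I_1 .$$

Here $N$ measures the exposure, $I_0>0$ is a known constant background, and $I_1$ is a known constant. The intrinsic spectrum $\mu$ is an arbitrary nonnegative measure, so it may include matrix elements and many-body satellites. The gap is $\Delta=E_c-E_v$, where $E_v$ is the top of the intrinsic emission spectrum and $E_c$ is the bottom of the intrinsic absorption spectrum.

The line shape $K$ is known and may differ between the two spectra. It is a normalized Voigt profile, or a spin-orbit doublet of two such profiles with fixed unequal weights. With $\hat K(t)=\int K(x)e^{-itx}dx$, in either case

$$c\,e^{-\phi(t)}\le|\hat K(t)|\le e^{-\phi(t)},\qquad \phi(t)=\Gamma|t|+\tfrac12\sigma^2t^2 ,$$

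for some $c>0$. The widths may vary with $N$, provided that $\Gamma+\sigma$ stays between two positive constants.

A *metal* is a sample with $E_v=E_c$, this energy being interior to a known bounded window, and with $\sup I<I_1$. Let $x>0$ be the distance from threshold into the band. Each intrinsic spectrum of the metal is taken to have a density $\rho(x)$ with

$$\rho(x)\sim\rho_0x^\alpha\quad(x\to0),\qquad \rho_0>0,\quad \alpha>-1 .$$

On each interval $[x_0,\infty)$ with $x_0>0$, the density lies between two positive constants and is otherwise arbitrary. An ordinary Fermi edge has $\alpha=0$. Other values describe x-ray edge singularities [12].

## II. Results

For each spectrum put $L=\frac12\ln N$, define $T>0$ by $\phi(T)=L$, and let $\ell(t)=\max\{L-\phi(t),0\}$. The quantity

$$\mathcal C=\frac1{2\pi}\int\ell(t)\,dt=\frac1{2\pi}\Big(\Gamma T^2+\frac23\sigma^2T^3\Big)\tag{1}$$

is the high signal-to-noise form of Shannon's capacity, in nats per eV. Let $j_\alpha$ be the first positive zero of $J_\alpha$. With subscripts for emission and absorption, define

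$$\Delta_N=\frac{j_{\alpha_e}^2}{2\mathcal C_e}+\frac{j_{\alpha_a}^2}{2\mathcal C_a}.\tag{2}$$

**Theorem.** *Fix a metal and $0<\varepsilon<1$, and let $N\to\infty$.*

*(a) There is a bound $U$, computed from the counts, such that $\Delta\le U$ with probability at least $1-N^{-c}$ for every sample, with some $c>0$. For the metal, $U\le(1+\varepsilon)\Delta_N$ with probability tending to one. The construction uses the exponents $\alpha_e,\alpha_a$, but not the densities $\rho$ or the position of the threshold.*

*(b) There are insulators with $\Delta\ge(1-\varepsilon)\Delta_N$ whose count distributions approach those of the metal in total variation. Hence any bound that is valid for all samples with confidence $1-\gamma$ is, for the metal, at least $(1-\varepsilon)\Delta_N$ with probability at least $1-\gamma-o(1)$.*

For two ordinary Fermi edges with the same line shape, $\Delta_N=j_0^2/\mathcal C$. In particular,

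$$\Delta_N=\frac{8\pi j_0^2\,\Gamma}{(\ln N)^2}\quad(\sigma=0),\qquad\quad \Delta_N=\frac{3\pi j_0^2\,\sigma}{(\ln N)^{3/2}}\quad(\Gamma=0).\tag{3}$$

The proof treats one spectrum at a time, with the energy axis reversed for emission. Write $j=j_\alpha$ and $A=2\mathcal C$. The letters $C$ and $c$ denote positive constants independent of $N$. Since $\ell$ is concave on $[-T,T]$,

$$TL/\pi\le A\le2TL/\pi .$$

Thus $T/A\to0$, $A\to\infty$ and $A=O(L^2)$.

In the variable $y=Ax$, the rescaled density $\rho_N(y)=A^\alpha\rho(y/A)/\rho_0$ tends to $y^\alpha$ uniformly on compact subsets of $(0,\infty)$. The assumptions on $\rho$ also give

$$\rho_N(y)\le C\,(y^\alpha+y^{|\alpha|}),\qquad y\rho_N(y)\ge c\min\{y,A\}^{1+\alpha}.\tag{4}$$

The aim is to show that the critical displacement of the threshold is $y=j^2$.

**A certificate for spectral weight.** For a real weight $w\in L^1\cap L^2$, form from the photon energies $E_i$ the sum

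$$S=\frac1N\sum_iw(E_i)-I_0\int w\,dE .$$

Put $f(x)=\int w(E)K(E-x)\,dE$. The formulas for the mean and variance of a Poisson sum give

$$\langle S\rangle=\int f\,d\mu,\qquad \operatorname{Var}S\le I_1\|w\|_2^2/N.\tag{5}$$

Suppose that $f\ge0$ on $[X,\infty)$. If $\mu$ has no weight below $X$, then $\langle S\rangle\ge0$. By Chebyshev's inequality, the event

$$S<-\lambda\|w\|_2\sqrt{I_1/N}\tag{6}$$

then has probability at most $\lambda^{-2}$. Observing (6) therefore certifies weight below $X$. This holds at every $N$.

**A reference problem.** The constant $j^2$ comes from a quadrature theorem of Frappier and Olivier, in the form proved by Grozev and Rahman [13]. Let $\alpha>-1$, and let $j_{\alpha,k}$ be the positive zeros of $J_\alpha$. If $g$ is even and entire, of exponential type at most $2\tau$, and $g(u)u^{2\alpha+1}\in L^1(0,\infty)$, then

$$\int_0^\infty g(u)u^{2\alpha+1}du=\frac{2}{\tau^{2\alpha+2}}\sum_{k\ge1}\frac{j_{\alpha,k}^{2\alpha}}{J_\alpha'(j_{\alpha,k})^2}\,g(j_{\alpha,k}/\tau).\tag{7}$$

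Throughout, $u=2\sqrt y$, so that $u^{2\alpha+1}du$ is a constant multiple of $y^\alpha dy$.

**Lemma.** *(i) If $D>j^2$, there is a real even entire function $P$, of exponential type $m_0<\frac12$ and of Schwartz class on the real line, such that*

$$\int_0^\infty(y-D)P(2\sqrt y)^2y^\alpha dy<0 .$$

*(ii) If $0<D<j^2$ and $B>0$, there is a real $a\in C_c^\infty(1,\infty)$ such that $h_0(y)=\int a(m)J_0(2\sqrt{my})\,dm$ satisfies*

$$h_0(y)+\frac{B\,\|y^\alpha-h_0\|_{L^1(0,D)}}{1+y}<y^\alpha\qquad\text{for all }y\ge D.\tag{8}$$

*Proof.* (i) Take $P_0(u)=u^{-\alpha}J_\alpha(u/2)/(u^2-4j^2)$, an extremal function familiar from other sign problems [14]. It has type $\frac12$ and is $O(u^{-\alpha-5/2})$ on the real axis. Apply (7) with $\tau=\frac12$ to $(u^2-4j^2)P_0^2$, which vanishes at every node. This gives $\int(y-j^2)P_0^2\,y^\alpha dy=0$.

The required strict inequality therefore holds for $P_0(\vartheta u)$ when $j/\sqrt D<\vartheta<1$. Now multiply by a real even band-limited Schwartz function that equals one at the origin and is sufficiently dilated. The type stays below $\frac12$, and the inequality persists by dominated convergence.

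(ii) Consider the Banach space of pairs $(r,q)$, where $r\in L^1(0,D)$ and $q$ is continuous on $[D,\infty)$ with $(1+y)q\to0$. Its norm is $\|r\|_1+\sup(1+y)|q|$. Let $\mathcal U$ be the set of pairs satisfying

$$(1+y)\big(y^\alpha-q(y)\big)>B\|y^\alpha-r\|_1\qquad(y\ge D).$$

This set is convex and contains $(y^\alpha,0)$. It is open, because the left side tends to infinity with $y$. The functions $h_0$, restricted to the two intervals, form a linear subspace.

Suppose that this subspace misses $\mathcal U$. By the Hahn–Banach theorem, some continuous functional vanishes on the subspace and is negative on $\mathcal U$. It is integration against a real measure $\Theta$ with $\int d|\Theta|/(1+y)<\infty$.

Take $r=y^\alpha$. Making $q$ large and negative shows that $\Theta\ge0$ on $[D,\infty)$. Letting compactly supported functions $q$ increase to $y^\alpha$ then shows that $\int y^\alpha d\Theta$ converges absolutely and is at most zero.

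Now regard $\Theta$ as a radial tempered distribution on $\mathbb R^2$, with radius $u$. The functions $h_0$ are exactly the real radial functions whose Fourier transforms are smooth and compactly supported outside the closed unit disc. The Fourier transform of $\Theta$ is therefore supported in that disc. By the Paley–Wiener–Schwartz theorem, $d\Theta=g(2\sqrt y)\,dy$, with $g$ even, entire and of type at most one.

For $\frac12\le\tau<j/(2\sqrt D)$, all nodes in (7) lie in the region where $g\ge0$. The left side of (7) is at most zero, so $g(j/\tau)=0$ throughout an interval of $\tau$. Hence $g\equiv0$, which contradicts the negativity of the functional on $\mathcal U$. ∎

**Proof of part (a).** The reference problem is transferred to the spectrometer by the function

$$\psi(s)=\frac1\pi\int_{-T}^T\frac{\ell(t)\,dt}{s-it}.\tag{9}$$

It is analytic off the segment $i[-T,T]$ and behaves as $A/s$ at infinity. Its real part is positive for $\operatorname{Re}s>0$. Since $\ell$ is Lipschitz, $\psi$ has continuous boundary values on both sides of the segment, and Poisson's formula gives $\operatorname{Re}\psi(it\pm0)=\pm\ell(t)$.

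For $0<m\le1$, define the real entire function

$$\kappa_m(z)=\frac1{m^2A}\oint\frac{ds}{2\pi i}\,e^{sz}G_m(s),\qquad G_m(s)=1-e^{-m\psi(s/m)},$$

where the contour encloses $i[-mT,mT]$. The residue at infinity gives $\kappa_m(0)=1$. Three further properties are needed.

First, $G_m$ is bounded and $O(1/s)$ in the right half-plane, where it is the Laplace transform of $m^2A\kappa_m$. The even function $m^2A\kappa_m(|x|)$ therefore has Fourier transform $2\operatorname{Re}G_m(it+0)$. This is nonnegative. It is also $O(t^{-2})$, because $\psi(it)$ is imaginary for $|t|>T$. Fourier inversion gives

$$|\kappa_m(x)|\le1\qquad(x\ge0).\tag{10}$$

Second, put $\Lambda(v)=\max_{0\le t\le T}\{\ell(t)+tv\}$ and collapse the contour onto the cut. The jump of $G_m$ at $it$ has modulus at most $2e^{m\ell(t/m)}$. For $L\ge2$ this yields

$$|\kappa_m(x+iv)|\le\frac{2T}{\pi mA}\,e^{m\Lambda(|v|)}\le\frac1m\,e^{m\Lambda(|v|)}\qquad(x,v\in\mathbb R).\tag{11}$$

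Third, $T/A\to0$ implies that $\psi(As/m)/m\to1/s$, uniformly for $|s|=1$ and $0<m\le1$. Expanding $1-e^{-m^2/s}$ in powers of $1/s$ gives

$$\kappa_m(y/A)\to\Omega(m^2y),\qquad \Omega(y)=J_1(2\sqrt y)/\sqrt y .\tag{12}$$

The convergence is uniform in $m$ and locally uniform in complex $y$.

Now set $D=(1+\varepsilon)j^2$ and take $P$ from the lemma. Regarded as a radial Schwartz function on $\mathbb R^4$, it has Fourier transform supported in the ball of radius $m_0$. The spherical average of a plane wave of wave number $m$ in $\mathbb R^4$ is $2J_1(mu)/(mu)=\Omega(m^2y)$. Hence

$$P(2\sqrt y)=\int_0^{m_0}\omega(m)\,\Omega(m^2y)\,dm,\qquad \omega(m)=O(m^3).$$

The same spherical average shows that $Q(y)=2[1-\Omega(y)]/y$ lies in $[0,1]$ for $y\ge0$, with $Q(0)=1$.

Fix an integer $n$ with $2n>|\alpha|+2$. By dominated convergence, $\eta>0$ can be chosen so small that $M=2m_0+2n\eta<1$ and

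$$Z=\int_0^\infty(y-D)P(2\sqrt y)^2Q(\eta^2y)^{2n}y^\alpha dy<0 .$$

The certificate is

$$f(z)=(Az-D)\left[\int_0^{m_0}\omega(m)\kappa_m(z)\,dm\right]^2\left[\frac{2\{1-\kappa_\eta(z)\}}{\eta^2Az}\right]^{2n}.\tag{13}$$

It is entire, and nonnegative for real $z\ge D/A$. By (10) and (12), $|f(y/A)|\le C(1+y)^{1-2n}$ for $y\ge0$. Together with (4), this permits dominated convergence, and the mean signal from the metal is

$$\int_0^\infty f\rho\,dx=\rho_0A^{-1-\alpha}\,[Z+o(1)].\tag{14}$$

It remains to bound the noise. Equations (11) and (12) give

$$|f(x+iv)|\le C\,e^{M\Lambda(|v|)}(1+A|x|)^{-3}.$$

Shifting the line of Fourier integration shows that $|\hat f(t)|\le Ce^{M\Lambda(v)-|t|v}$ for every $v\ge0$. If $|t|>MT$, letting $v\to\infty$ gives $\hat f(t)=0$.

If $0<|t|\le MT$, choose $v=\phi'(|t|/M)$. By concavity, the maximum defining $\Lambda(v)$ is attained at $|t|/M$. Therefore

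$$|\hat f(t)|\le Ce^{ML-M\phi(t/M)}\le Ce^{ML-\phi(t)} .$$

Define $w$ by $\hat w(t)=\hat f(t)/\hat K(-t)$. This transform is Lipschitz and compactly supported, so $w\in L^1\cap L^2$. Plancherel's theorem gives

$$\|w\|_2\le C\sqrt T\,N^{M/2}.\tag{15}$$

Take $\lambda=N^{(1-M)/4}$ in (6). The threshold in (6) and the standard deviation of $S$ are then both $O(\sqrt T\,N^{-(1-M)/4})$. The negative signal (14) decreases only as a power of $\ln N$. The metal therefore satisfies (6) with probability tending to one.

The position of the threshold need not be known. Translate $f$ so that its sign change lies in turn at each point of a grid of spacing $L^{-3}$ across the window. Let $X_c$ be the lowest grid energy below which absorption weight is certified. Let $X_v$ be the highest one above which emission weight is certified. Put $U=X_c-X_v$, or $U=\infty$ if either does not exist.

For any sample, the probability that some certificate is false is $O(L^3\lambda^{-2})$. If none is false, then $\Delta\le U$.

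For the metal, use the last grid point with $x\le D/A$. This replaces $f(y/A)$ by $f((y+\xi)/A)$ with $0\le\xi\le AL^{-3}\to0$, which leaves (14) unchanged. Adding the distances $D/A$ for the two spectra gives $U\le(1+\varepsilon)\Delta_N$ with probability tending to one. ∎

**Proof of part (b).** The plan is to remove all weight near the threshold by a perturbation that the spectrometer cannot detect, while keeping the spectrum nonnegative.

Choose $D<j^2$ and $\beta>0$ with $D/(1+\beta)^2\ge(1-\varepsilon)j^2$. In this proof only, put $L=\frac12(1+\beta)\ln N$, and redefine $\ell,T,A,\psi,\rho_N$ accordingly. Since $\phi((1+\beta)t)\ge(1+\beta)\phi(t)$, this increases $A$ by a factor of at most $(1+\beta)^2$. It is therefore enough to empty the interval $0<y<D$.

For $0<\eta\le1$, put $\chi(s)=\psi(As+\eta T)$ and $\theta=T/A$. Then

$$\chi(s)=\int\frac{d\nu(\tau)}{s+\eta\theta-i\tau},\tag{16}$$

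where $\nu$ is a probability measure on $[-\theta,\theta]$.

The function $\operatorname{Re}\chi(it/A)$ is the Poisson average of $\ell$ with width $\eta T$. Also $|\ell(t+Tv)-\ell(t)|\le L\min\{2|v|,1\}$. This average therefore differs from $\ell(t)$ by at most

$$\frac L\pi\int\frac{\eta\min\{2|v|,1\}}{\eta^2+v^2}\,dv ,$$

which is an arbitrarily small fraction of $L$ when $\eta$ is small. Since $\phi+\ell\ge L$, a value of $\eta$ independent of $N$ can be fixed so that

$$\phi(t)+\operatorname{Re}\chi(it/A)\ge\max\Big\{\phi(t),\ \tfrac12\big(1+\tfrac\beta2\big)\ln N\Big\}\qquad(t\in\mathbb R).\tag{17}$$

For real $b\in C_c^\infty(1,\infty)$ and $y\ge0$, define

$$\Psi_b(\zeta)=\int b(m)e^{-m\zeta}dm,\qquad e_b(y)=\oint_{|s|=1}\frac{ds}{2\pi i}\,e^{sy}\,\Psi_b(\chi(s)).$$

For large $N$ the contour encloses the cut of $\chi$, which lies in the open left half-plane. Thus $e_b$ decays exponentially, and its Laplace transform is $\Psi_b(\chi)-\Psi_b(0)$. As $N\to\infty$, $e_b$ converges locally uniformly to the same integral with $\chi$ replaced by $1/s$.

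The following bound holds uniformly in $N$:

$$|e_b(y)|\le C_b/(1+y).\tag{18}$$

To prove it, differentiate the Laplace transform and invert along the imaginary axis:

$$y|e_b(y)|\le\frac1{2\pi}\int|\Psi_b'(\chi(it))|\,|\chi'(it)|\,dt .$$

Two integrations by parts give $|\Psi_b'(\zeta)|\le Ce^{-\operatorname{Re}\zeta}(1+|\zeta|)^{-2}$ for $\operatorname{Re}\zeta\ge0$.

For $|t|\ge4\theta$, Eq. (16) gives $|\chi'|\le2/t^2$ and $|\operatorname{Im}\chi|\ge1/(3|t|)$. The integrand is then at most $C/(1+3|t|)^2$.

For $|t|\le4\theta$, it gives $|\chi'|\le(\eta\theta)^{-2}$ and $\operatorname{Re}\chi\ge\eta/(26\theta)$. This range contributes $O(\theta^{-1}e^{-\eta/(26\theta)})$, which tends to zero. Together with local boundedness, these estimates prove (18).

Fix $b_0$ with $\int b_0=1$, and let $C_0$ be its constant in (18). Apply part (ii) of the lemma with $B=C_0(1+D)e^{C_0D}$, and put $b_1=a'$. Then $\Psi_{b_1}(0)=0$, and

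$$\Psi_{b_1}(1/s)=\frac1s\int a(m)e^{-m/s}dm$$

is the Laplace transform of $h_0$. Hence $e_{b_1}\to h_0$ locally uniformly.

On $(0,D)$, let $r=\rho_N-e_{b_1}$ and solve the Volterra equation $g+e_{b_0}*g=r$. Its Neumann series gives $\|g\|_1\le e^{C_0D}\|r\|_1$. Extend $g$ by zero, and set

$$h=e_{b_1}+g+e_{b_0}*g\qquad(y>0).$$

By construction, $h=\rho_N$ on $(0,D)$. For $y\ge D$, Eq. (18) gives

$$h(y)\le e_{b_1}(y)+\frac{B\|r\|_1}{1+y}.\tag{19}$$

By (4) and dominated convergence, $\|r\|_1\to\|y^\alpha-h_0\|_{L^1(0,D)}$. The right side of (19) is therefore at most $C/(1+y)$. By the second inequality in (4), it lies below $\rho_N$ for all $y$ beyond some fixed $Y$, once $N$ is large. On $[D,Y]$ it lies below $\rho_N$ for large $N$, by (8) and uniform convergence.

Put $H(x)=\rho_0A^{-\alpha}h(Ax)$ for $x>0$, and $H=0$ otherwise. It follows that $\rho-H$ is a nonnegative spectrum that vanishes for $x<D/A$.

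The Laplace transform of $h$ is $\Psi_{b_1}(\chi)+\tilde g\,\Psi_{b_0}(\chi)$, where $\tilde g$ is the Laplace transform of $g$. Both $b_0$ and $b_1$ are supported in $m>1$, so

$$|\hat H(t)|\le Ce^{-\operatorname{Re}\chi(it/A)} .$$

Use (17) and Plancherel's theorem, with $\phi(t)\ge L|t|/T$ for $|t|>T$, to obtain

$$N\|K*H\|_2^2\le CTN^{-\beta/2}\to0 .$$

The same estimate of $\hat K\hat H$ in $L^1$ gives $\|K*H\|_\infty\to0$, so the insulator obeys $I\le I_1$.

Finally, the Hellinger affinity of Poisson processes with intensities $NI$ and $NI'$ is $\exp[-\frac N2\int(\sqrt I-\sqrt{I'})^2dE]$. The squared total variation distance is at most one minus the squared affinity. Since $I,I'\ge I_0$,

$$d_{\rm TV}^2\le\frac N{4I_0}\sum_{\text{spectra}}\|I-I'\|_2^2 .\tag{20}$$

The right side tends to zero when the construction is applied to both edges. ∎

**Bounds at a finite exposure.** The theorem is asymptotic, but (5) and (20) are not. Take flat edges of unit height and a single Voigt line with $\sigma=0.15$ eV and $\Gamma=0.04$ eV. Let $I_0=0.1$, $I_1=2$ and $N=10^6$ counts per eV. These values are illustrative and are not taken from Ref. [3].

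For an upper bound, use $f(x)=(x-d)e^{-x^2/2d^2}$ with $d=0.2$ eV, centred on the edge. Its mean for the metal is $d^2(1-\sqrt{\pi/2})<-0.0101$. Since $2\Gamma|t|\le0.46+0.0035\,t^2$,

$$\|w\|_2^2=d^2\int(d^4t^2+d^2)\,e^{-(d^2-\sigma^2)t^2+2\Gamma|t|}dt\le d^2e^{0.46}\sqrt{\frac\pi{0.014}}\Big(\frac{d^4}{0.028}+d^2\Big)<0.1 .$$

Thus $\operatorname{Var}S<2\times10^{-7}$. Require $S<-0.005$ in both spectra. A sample with $\Delta\ge0.4$ eV has $\langle S\rangle\ge0$ in at least one spectrum, so it passes with probability below 1%. The metal passes with probability above 98%.

For a lower bound, replace the flat spectrum on $[0,W]$, with $W=0.142$ eV, by two lines of weight $W/2$ at the Gauss–Legendre points $W(1\pm1/\sqrt3)/2$. Doing this at both edges opens a gap of just over 60 meV. The error of this rule for a function $F$ is at most $W^5\sup|F^{(4)}|/4320$. Applying it to $K(E-x)$ and to $e^{-itx}$ gives

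$$\|I-I'\|_\infty\le\frac{3\,(W/\sigma)^5}{4320\sqrt{2\pi}}<2.2\times10^{-4},$$

$$\|I-I'\|_2^2\le\frac{W^{10}}{2\pi\,(4320)^2}\int t^8e^{-\sigma^2t^2}dt<8.7\times10^{-9}.$$

Equation (20) then gives $d_{\rm TV}<0.21$. Any analysis that excludes a 60 meV gap at 99% confidence therefore succeeds on the metal in at most 22% of experiments.

For the same parameters, Eqs. (1) and (2) give $\mathcal C\approx33$ eV$^{-1}$ and $\Delta_N\approx0.18$ eV. This lies between the two finite-count bounds.

## III. Discussion and Conclusions

The two relevant insulating silicides fall on opposite sides of these bounds. The gap of $\beta$-FeSi$_2$ is about 0.87 eV [15], and that of the Kondo insulator FeSi is about 60 meV [16]. Under the illustrative conditions, threshold spectra can reject a gap of the first size without any band-structure input. A gap of the second size can be present while changing the spectra by only about two parts in $10^4$ of the edge height. A crossing at such a resolution does not by itself decide between a metal and a narrow-gap insulator. The diffraction evidence against the B20 structure discussed in Ref. [3] is independent of this argument.

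Equation (2) also shows what a better experiment can gain. Fourier components of the spectrum sink below the noise near $|t|=T$, which suggests a resolution of order $1/T$. The true limit is smaller by a factor of order $\ln N$. The reason appears in (10) and (11): the certificate stays bounded where the metal has states, but it may grow as a power of $N$ on the empty side of the threshold. The limit still improves only logarithmically with exposure, while it is proportional to the overall line width.

The theorem rests on several idealizations. It treats sharp, zero-temperature thresholds. Part (a) assumes a known line shape and data on the whole energy axis. Part (b) remains true for binned or truncated data, but it uses bands that extend indefinitely away from threshold. It also admits all nonnegative spectra, so reliable prior knowledge of the band shape could improve on it. No rate of approach to Eq. (2) has been proved.

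The quantity bounded is the separation of the x-ray thresholds, summed over all Si sites. Core excitons and chemical shifts can make it differ from the transport gap. A metallic interface can also supply threshold weight when the centre of the spacer is insulating. Whether a particular Fe/Si spacer conducts throughout its thickness is therefore not settled here.

Within this model, the resolving power of combined SXF and NEXAFS is determined exactly to leading order. The weighted photon sums built from Eq. (13) exclude gaps down to $\Delta_N$, and no other analysis of the same counts can do better.
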